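\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Si}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\mathsf{S}}
\newcommand{\rec}{\mathsf{R}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\slack}{\mathsf{slack}}

\title{Farsighted Persuasion in MDPs:\\the Price of Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Bayesian persuasion}, a sender chooses what to reveal about private information in order to steer a receiver. When the receiver is \emph{farsighted} and acts in a finite-horizon Markov decision process, near-optimal history-dependent signaling schemes are known to be computable in time polynomial in the instance size $n$ and in $1/\epsilon$. We study how far the dependence on $\epsilon$ can be reduced. First, it cannot be removed: exact optimization is $\EXP$-complete, so it has no polynomial-time algorithm, unconditionally. Second, when $\epsilon$ is written in binary, approximating the optimum is $\PSPACE$-complete, even with a single state. Third, in time $\epsilon^{-1/2}\,\poly(n,\log(1/\epsilon))$ one can compute either an exactly persuasive scheme that earns a $1-\epsilon$ fraction of the optimum, or an $\epsilon$-persuasive scheme that earns the whole optimum. The exponent $1/2$ is unconditionally optimal for the number of promises that a scheme uses. A smaller exponent in the running time, whatever the output format, would beat exhaustive search for branching-program satisfiability by an exponential factor.
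\end{abstract}

\section{Introduction}

\emph{Bayesian persuasion}~\cite{KG} asks how a sender with commitment power should disclose information to a self-interested receiver. In its sequential version~\cite{GMRS,Wu}, the receiver acts in a \emph{Markov decision process} (MDP). At every step the sender privately observes a payoff-relevant variable and recommends an action. A \emph{farsighted} receiver follows the recommendation only if doing so maximizes their total future reward. The sender can therefore pay for obedience today with information tomorrow, and optimal signaling schemes depend on the history.

Bernasconi, Castiglioni, Marchesi, and Mutti~\cite{BCMM} showed that the history can be summarized by a \emph{promise} on the receiver's future reward. Their main theorem computes an $\epsilon$-persuasive scheme of value at least the optimum $\OPT$ in time $\poly(n,1/\epsilon)$, where $n$ is the instance size, using a grid of order $1/\epsilon$ promises. In a more general model, Gan, Majumdar, Mandal, and Radanovic~\cite{GMMR} compute an exactly persuasive scheme of value at least $\OPT-\epsilon$, also in time $\poly(n,1/\epsilon)$. Gan and Majumdar~\cite{GM} give bicriteria approximations for infinite-horizon games with several agents. For two-player \emph{turn-taking} stochastic games without private observations, Zhang, Cheng, and Conitzer~\cite{ZCC} obtain much more: an exact polynomial-time algorithm for the Stackelberg problem, and a $\poly(n,\log(1/\epsilon))$ algorithm for optimal correlated equilibria. It is natural to hope for the same in persuasion, and we know of no earlier lower bound against it.

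We show that this hope fails, and we identify the dependence on $\epsilon$.
\begin{itemize}
\item Exact optimization is $\EXP$-complete. Even the first recommendation of an optimal scheme cannot be computed in polynomial time (Theorem~\ref{thm:exp}).
\item Approximation with $\epsilon$ in binary is $\PSPACE$-complete, already with one state, six actions, and four observations (Theorem~\ref{thm:pspace}).
\item The guarantee of~\cite{BCMM} can be met in time $\epsilon^{-1/2}\poly(n,\log(1/\epsilon))$. Within the same time one can instead obtain exact persuasiveness and value $(1-\epsilon)\OPT$, which makes the additive guarantee of~\cite{GMMR} multiplicative in this model (Theorem~\ref{thm:alg}).
\item Some instances of size $\poly(\log(1/\epsilon))$ need $\Omega(\epsilon^{-1/2})$ promises, so the exponent is optimal among algorithms that list their promises. For arbitrary algorithms we prove its optimality only conditionally (Theorem~\ref{thm:half}). An unconditional time bound for approximating $\OPT$ would separate $\mathsf{P}$ from $\PSPACE$.
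\end{itemize}

Several of our tools have earlier sources. Promised utilities are classical~\cite{APS}. Our algorithm follows the backward induction over linear programs of~\cite{BCMM,GMMR}, and Lemma~\ref{lem:honest} adapts the honesty argument of~\cite{BCMM}. The square-root rate for approximating a convex curve is known~\cite{Rote,DY}, and rounding between stages to control bit length appears in~\cite{HN}. The counter in Section~\ref{sec:lower} is an accumulated Lagrange multiplier, as in recursive contracts~\cite{MM}. The recursive parabola in Appendix~\ref{app:exp} is inspired by the folding construction of~\cite{BN}, and we use the disjunctive formulation of~\cite{Balas}. That value curves can be doubly exponentially fine was noted, for turn-taking games, in~\cite{ZCC}.\footnote{Appendices~\ref{app:exp},~\ref{app:lower}, and~\ref{app:alg} contain the proofs.}

\section{Preliminaries}

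We use the model of~\cite{BCMM}. An instance has finite sets $\Si,\A,\Theta$ of states, actions, and observations, a horizon $H$, and an initial distribution $\beta$. For each step $h\le H$ it lists rewards $r_h^\s(s,a,\theta),r_h^\rec(s,a,\theta)\in[0,1]$ for the sender and the receiver, transitions $p_h(s'|s,a,\theta)$, and priors $\mu_h(\theta|s)$. All data are rational, and $n$ is their total bit length. Running times refer to a random-access machine.

At step $h$, both agents see $s_h$, and the sender alone sees $\theta_h\sim\mu_h(\cdot|s_h)$. After the history $\tau=(s_1,a_1,\dots,s_h)$, a \emph{signaling scheme} $\phi$ recommends $a$ with probability $\phi_\tau(a|\theta_h)$. Let $V^\s(\tau)$ and $V^\rec(\tau)$ be the expected rewards from step $h$ onwards under obedience, and let $V^\s$ be the sender's expected total reward. A \emph{continuation} at $(h,s)$ is a scheme for the process started at step $h$ in state $s$.

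A receiver who disobeys gets no more recommendations. The receiver's values with no information and with full information vanish at step $H+1$, and otherwise are
\begin{align*}
\widehat V_h(s)&=\max_a\sum_\theta\mu_h(\theta|s)\widehat Q_h(s,a,\theta),&
\widehat Q_h(s,a,\theta)&=r_h^\rec(s,a,\theta)+\sum_{s'}p_h(s'|s,a,\theta)\widehat V_{h+1}(s'),\\
\overline V_h(s)&=\sum_\theta\mu_h(\theta|s)\max_a\overline Q_h(s,a,\theta),&
\overline Q_h(s,a,\theta)&=r_h^\rec(s,a,\theta)+\sum_{s'}p_h(s'|s,a,\theta)\overline V_{h+1}(s').
\end{align*}

\begin{definition}
A scheme is \emph{$\epsilon$-persuasive} if, for every history $\tau$ ending in $s$ at step $h$ and all $a,a'\in\A$,
\begin{equation}\label{eq:ic}
\sum_\theta\mu_h(\theta|s)\phi_\tau(a|\theta)\Big(r_h^\rec(s,a,\theta)+\sum_{s'}p_h(s'|s,a,\theta)V^\rec(\tau\oplus(a,s'))-\widehat Q_h(s,a',\theta)\Big)\ge-\epsilon .
\end{equation}
It is \emph{persuasive} if this holds with $\epsilon=0$. The maximum of $V^\s$ over persuasive schemes is $\OPT$. An \emph{$\epsilon$-solution} is an $\epsilon$-persuasive scheme with $V^\s\ge\OPT-\epsilon$.
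\end{definition}

If $U_h$ is the receiver's realized reward from step $h$ onwards, the left side of~\eqref{eq:ic} equals $\E[\mathbf 1\{a_h=a\}(U_h-\widehat Q_h(s,a',\theta_h))\mid\tau]$.

The \emph{gap} of an action is $\Delta_h(s,a,\theta)=\max_{a'}\overline Q_h(s,a',\theta)-\overline Q_h(s,a,\theta)$. The \emph{regret} $\overline V_h(s)-V^\rec(\tau)$ equals the expected sum of the remaining gaps. A scheme that recommends only zero-gap actions has no regret, and it is persuasive because $\overline Q\ge\widehat Q$. We use such recommendations at all histories of probability zero.

The \emph{history LP} has one variable for the probability of each triple $(\tau,\theta,a)$. The flow constraints are linear in these variables, and so is~\eqref{eq:ic} with $\epsilon=0$ after multiplication by the probability of $\tau$. Thus $\OPT$ is the value of a linear program of size $2^{\poly(n)}$.

\begin{definition}\label{def:promise}
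A \emph{randomized promise-form scheme} has finite sets $I_h(s)$ of promises and an initial promise in each $I_1(s)$. Each $\iota\in I_h(s)$ has a \emph{rule} $(\kappa,g)$. The sender recommends $a$ with probability $\kappa(a|\theta)$ and, on reaching $s'$, privately draws the next promise from a lottery $g(\cdot|a,s')$ on $I_{h+1}(s')$.
\end{definition}

The promise-form schemes of~\cite{BCMM} are those with deterministic $g$. Averaging $\kappa$ over the conditional law of the promise given $\tau$ yields a history-dependent scheme. It has the same law of $(\tau,\theta_h,a_h,s_{h+1})$ at every step, hence the same values and the same left side in~\eqref{eq:ic}. We identify the two schemes.

In reductions we use \emph{raw} rewards outside $[0,1]$. They are normalized by applying one increasing affine map to all of an agent's rewards, which preserves persuasiveness and optimality.

\section{Approximation is necessary}\label{sec:exp}

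\begin{theorem}\label{thm:exp}
Deciding whether $\OPT\ge t$, for a given rational $t$, is $\EXP$-complete. It is also $\EXP$-hard to distinguish whether a given action is recommended at the first step with probability $1$ by every optimal scheme, or with probability $0$ by every optimal scheme. Hence neither problem has a polynomial-time algorithm.
\end{theorem}

The last sentence follows from the time hierarchy theorem. The proof passes through two kinds of recursive linear programs. In both, a line may call earlier lines, and each call has a single real argument, which will become the promise.

\subsection{Programs with succinct coefficients}

A number is \emph{sparse} if it is given as a sum of terms $\pm2^e$, with each $e\in\mathbb Z$ written in binary.

\begin{definition}
A \emph{succinct program} is a list of functions on $[0,1]$, starting with $f_0(u)=|u-1/2|$. Each later line has the form
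\begin{equation}\label{eq:succinct}
f_i(u)=\min_{y\in Y}\Big\{\ell_0(u,y)+\sum_{j\ge1} w_j\,f_{i_j}(\ell_j(u,y))\Big\},\qquad i_j<i .
\end{equation}
Here $Y\subseteq[0,1]^k$ is a nonempty polytope given by explicit rational inequalities, the weights $w_j\ge0$ are sparse, and the $\ell_j$ are affine with sparse coefficients. For $j\ge1$, $\ell_j$ maps $[0,1]\times Y$ into $[0,1]$.
\end{definition}

\begin{lemma}\label{lem:machine}
Given a succinct program whose last function is a nonnegative constant, it is $\EXP$-hard to decide whether that constant is zero.
\end{lemma}

The idea is to describe one step $F$ of a machine by a convex function $\Psi(x,y)\ge x^2-\alpha y^2$ that is tight exactly when $y=F(x)$. The sum $\Psi(x,x')+\alpha\Psi(x',y)$ then describes two steps, because the terms in $x'$ cancel. We pack the two arguments into one number, so that each new line doubles the number of steps simulated.

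\subsection{From programs to persuasion}

For a function $f$ on $[0,1]$ and $a,b\ge0$, let $\bar f(a,b)=(a+b)f(b/(a+b))$, with $\bar f(0,0)=0$.

\begin{definition}
A \emph{basic program} is a list of $1$-Lipschitz functions $f_1,\dots,f_m:[0,1]\to[-1,1]$ of the form
\begin{equation}\label{eq:basic}
f_i(u)=\min\Big\{\ell(y)+\sum_{j=1}^r\bar f_{i_j}(y_{2j-1},y_{2j})\ :\ y=(y_0,\dots,y_k)\in Y,\ y_0=u\Big\},\qquad i_j<i .
\end{equation}
The affine function $\ell$ and the polytope $Y\subseteq[0,1]^{k+1}$ have explicit rational coefficients, and $Y$ projects onto $[0,1]$ in the coordinate $y_0$.
\end{definition}

\begin{lemma}\label{lem:basic}
From a succinct program one can construct in polynomial time a basic program whose last function is a positive multiple of the original last function. For an integer $e\ge0$ in binary, one can likewise construct a basic program for $A_e(u)=|u-2^{-e}|$.
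\end{lemma}

\begin{lemma}\label{lem:gadget}
From a basic program one can construct in polynomial time an instance with raw optimum $-\gamma\min_u f_m(u)$, where $0<\gamma\le1$. Its initial state $s$ has $\widehat V_1(s)\le0$, and some optimal scheme gives the receiver a nonnegative value.
\end{lemma}

Informally, the variables $y$ become recommendation probabilities and the inequalities of $Y$ become incentive constraints. A term $\bar f$ is a continuation value multiplied by the probability of reaching it. These products give the repeated squaring that generates sparse coefficients.

\section{High precision is expensive}\label{sec:lower}

The instances of Section~\ref{sec:exp} rely on doubly exponentially small differences. A simpler construction handles larger errors.

A \emph{counter game} is played on a directed graph with layers $1,\dots,m+1$, starting from a root in layer $1$. Each node outside the last layer has two edges $j\in\{0,1\}$ to the next layer, with nonnegative integer weights in binary. At a \emph{choice} node the player picks the edge. At a \emph{chance} node it is drawn from a given rational distribution. Given an integer target $T\ge0$, the \emph{loss} of the game is the least achievable value of $\E[(\text{total weight}-T)^2]$. Let $W\ge1$ be an integer that bounds both $T$ and the sum, over layers, of the largest weight in the layer.

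We build an instance with $H=m+1$, whose states at step $h$ are the nodes of layer $h$. An observation is a pair $(c,\xi)\in\{0,1\}\times\{\pm1\}$ with independent coordinates. The sign $\xi$ is uniform. The coin $c$ follows the node's distribution at a chance node, and is $0$ elsewhere. The actions are four \emph{moves} $(j,b)$ and two \emph{bets} $b$, where $b\in\{\pm1\}$. A move follows edge $j$, whose weight we call $w$. A bet follows edge $0$ and counts as weight $0$. The raw rewards are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
 & receiver & sender\\
\midrule
move $(j,b)$, $h\le m$ & $-2w$ & $w^2+2Ww\,b\xi-3W^2\,\mathbf 1\{\text{chance node and }j\ne c\}$\\
bet $b$, $h\le m$ & $2Wb\xi$ & $-3W^2$\\
move, $h=m+1$ & $0$ & $-T^2$\\
bet $b$, $h=m+1$ & $2Tb\xi$ & $-T^2$\\
\bottomrule
\end{tabular}
\end{center}
We normalize the receiver's rewards from $[-2W,2W]$ and the sender's from $[-5W^2,3W^2]$. A \emph{foul} is a recommendation, at a step $h\le m$, of a bet or of a move with $j\ne c$ at a chance node. Define the random variable
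\[
\mathcal L=(\text{total weight}-T)^2+W^2\,\mathbf 1\{\text{some foul occurs}\}.
\]

\begin{lemma}\label{lem:counter}
If the loss is zero, some persuasive scheme has raw value $0$. Every scheme that is $\epsilon$-persuasive in the normalized instance has raw value at most $16W^2\epsilon-\E[\mathcal L]$, and $\E[\mathcal L]$ is at least the loss.
\end{lemma}

In words, the sender gains by revealing $\xi$, but this tempts the receiver to bet and must be paid for with a larger promise. The price of the promise is the running total of the weights. Missing the target by one costs the sender about $1/W^2$ after normalization, which is the origin of the exponent $1/2$.

\begin{theorem}\label{thm:pspace}
Given an instance and rationals $t$ and $\epsilon>0$ in binary, distinguishing $\OPT\ge t$ from $\OPT\le t-\epsilon$ is $\PSPACE$-complete. Hardness holds with $|\Si|=1$, $|\A|=6$, and $|\Theta|=4$. With $|\Si|=2$, computing the first-step recommendation probabilities of an $\epsilon$-solution is $\PSPACE$-hard.
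\end{theorem}

\begin{theorem}\label{thm:half}
\leavevmode
\begin{enumerate}
\item[(a)] For every $0<\epsilon\le10^{-3}$, there is a one-state instance of size $\poly(\log(1/\epsilon))$ on which every $\epsilon$-solution in randomized promise form has at least $\epsilon^{-1/2}/120$ promises at some step.
\item[(b)] Let $0<\delta<1/2$. Suppose an algorithm running in time $\epsilon^{-1/2+\delta}\poly(n)$ approximates $\OPT$ within $\epsilon$, or outputs the first-step recommendation probabilities of an $\epsilon$-solution. Then satisfiability of branching programs of size $k$ on $N$ variables is decidable in time $2^{(1-2\delta)N}\poly(k,N)$. Moreover, Subset Sum with $k$ items and target $T$ is decidable in time $T^{1-2\delta}\poly(k,\log T)$.
\end{enumerate}
\end{theorem}

We state (b) as an implication. The known lower bound for Subset Sum~\cite{ABHS} assumes the Strong Exponential Time Hypothesis, and the Exponential Time Hypothesis itself was reported false in October 2026~\cite{ETH}. The form of that result stated in~\cite[Theorem~2.2]{KKN} concerns constraint systems of linear total size. We know of no algorithm with either running time in (b). Branching programs of polynomial size include all CNF formulas of polynomial size.

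\section{Approximation scheme}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Given an instance and a rational $\epsilon\in(0,1)$, each of the following can be computed in randomized promise form, deterministically, in time $\epsilon^{-1/2}\poly(n,\log(1/\epsilon))$:
\begin{enumerate}
\item[(a)] a persuasive scheme with $V^\s\ge(1-\epsilon)\OPT$;
\item[(b)] an $\epsilon$-persuasive scheme with $V^\s\ge\OPT$.
\end{enumerate}
\end{theorem}

We may round $\epsilon$ down to a power of two, and assume this has been done.

\subsection{Promises on regret}

Each promise $\iota$ carries a cap $d_\iota\in[0,H]$ on the receiver's regret and a floor $v_\iota\in[0,H]$ on the sender's value. Every set $I_h(s)$ will contain a promise with cap $0$, and $I_{H+1}(s)$ consists of the pair $(0,0)$. Let $M_h(s,\cdot)$ be the least concave nondecreasing function on $[0,\infty)$ that lies above the points $(d_\iota,v_\iota)$, $\iota\in I_h(s)$.

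Fix $(h,s)$ and drop it from the notation. For a rule $(\kappa,g)$, put
\[
P_{a,s'}=\sum_\theta\mu(\theta)\kappa(a|\theta)p(s'|a,\theta),\qquad z_{a,s'}=P_{a,s'}\,\E_{g(\cdot|a,s')}[d_\iota],\qquad t_{a,s'}=P_{a,s'}\,\E_{g(\cdot|a,s')}[v_\iota].
\]
The following functions are linear in $(\kappa,z,t)$:
\begin{align*}
\reg&=\sum_{a,\theta}\mu(\theta)\kappa(a|\theta)\Delta(a,\theta)+\sum_{a,s'}z_{a,s'},\qquad
\val=\sum_{a,\theta}\mu(\theta)\kappa(a|\theta)r^\s(a,\theta)+\sum_{a,s'}t_{a,s'},\\
\slack_{a,a'}&=\sum_\theta\mu(\theta)\kappa(a|\theta)\big(\overline Q(a,\theta)-\widehat Q(a',\theta)\big)-\sum_{s'}z_{a,s'} .
\end{align*}
A promise $\iota$ is \emph{$\eta$-honest} if its rule has $\reg\le d_\iota+\eta$, $\val\ge v_\iota$, and $\slack_{a,a'}\ge-\eta$ for all $a,a'$.

\begin{lemma}\label{lem:honest}
If every promise is $\eta$-honest, the scheme is $H\eta$-persuasive, and $V^\s$ is at least the expected floor of the initial promise.
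\end{lemma}

\subsection{Choosing few promises}

Suppose the promises for step $h+1$ are known. Let $\mathcal P$ be the polytope of triples $(\kappa,z,t)$ such that each $\kappa(\cdot|\theta)$ is a distribution and, for all $a,a',s'$,
\[
\slack_{a,a'}\ge0,\qquad 0\le z_{a,s'}\le HP_{a,s'},\qquad 0\le t_{a,s'}\le\alpha P_{a,s'}+\lambda z_{a,s'} .
\]
The last inequality is imposed for each affine piece $d\mapsto\alpha+\lambda d$ of $M_{h+1}(s',\cdot)$.

A point of $\mathcal P$ yields a rule. Let $g(\cdot|a,s')$ mix at most two adjacent vertices of $M_{h+1}(s',\cdot)$, with mean cap $z_{a,s'}/P_{a,s'}$. Use the last vertex if this ratio lies beyond it, and the first vertex if $P_{a,s'}=0$. This does not increase $z$ or decrease $t$.

Zero-gap recommendations with $z=t=0$ give a point of $\mathcal P$ with $\reg=0$. Summing $\slack_{a,a}\ge0$ over $a$ shows that $\reg\le\overline V_h(s)\le H$ on $\mathcal P$. Hence
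\[
F(d)=\max\{\val:(\kappa,z,t)\in\mathcal P,\ \reg\le d\}
\]
is a nonnegative, concave, nondecreasing, piecewise-linear function on $[0,\infty)$, and it is eventually constant. Choose an integer $E$ such that its positive breakpoints and positive slopes lie in $[2^{-E},2^E]$. Set
\[
K=\lceil2H/\sqrt\epsilon\,\rceil,\qquad\delta=K^{-2},\qquad\Gamma=\{2^e(1+i/K): e=-E-1,\dots,E,\ i=0,\dots,K\}.
\]
We \emph{sample} $\mathcal P$ in two ways. For each $d\in\Gamma\cup\{0\}$, we maximize $\val$ subject to $\reg\le d$. For each $\lambda\in\Gamma$, we maximize $\val-\lambda\,\reg$. Let $c$ be the least concave nondecreasing function above the sampled points $(\reg,\val)$.

\begin{lemma}\label{lem:sample}
For every $d\ge0$, we have $c((1+\delta)d)\ge F(d)$.
\end{lemma}

Between adjacent samples, both the position and the slope change by a factor of at most $1+1/K$. The error is the product of these two changes.

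\subsection{The algorithm}

Let $\rho$ be a small power of $1/2$, fixed in Appendix~\ref{app:alg}. Write $\lfloor\cdot\rfloor_\rho$ and $\lceil\cdot\rceil_\rho$ for rounding to multiples of $\rho$. For $h=H,\dots,1$ and each state $s$, sample $\mathcal P$ and turn every sample into a promise. The two parts of Theorem~\ref{thm:alg} differ only in the rounding.
\begin{enumerate}
\item[(a)] Keep the sample's rule, and set $d_\iota=\lceil\reg\rceil_\rho$ and $v_\iota=\lfloor\val\rfloor_\rho$.
\item[(b)] Set $d_\iota=\lfloor\reg/(1+\delta)\rfloor_\rho$, and round the rule in the sender's favor. First, in each lottery, round the weight of the vertex with the larger floor up to a multiple of $\rho$. Next, for each $\theta$, round all $\kappa(a|\theta)$ down to multiples of $\rho$. Give the remaining mass to an action maximizing $r^\s(a,\theta)+\sum_{s'}p(s'|a,\theta)\E_{g(\cdot|a,s')}[v_{\iota'}]$. Let $v_\iota$ be the exact $\val$ of the rounded rule.
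\end{enumerate}
In each initial state, start from a promise with the largest floor.

\appendix

\section{Proofs omitted from Section~\ref{sec:exp}}\label{app:exp}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
By affine changes of variables, arguments and variables may range over $[0,R]$ or $[-R,R]$ for any power of two $R$. In particular, $|x|$ is available on every such interval. Let $\|x\|$ be the distance from $x$ to the nearest integer, and define
\[
q(x)=x^2-\|x\|^2=\max_{k\in\mathbb Z}(2kx-k^2),\qquad Z(x)=q(x+\tfrac12)-x=x^2+\|x\|(1-\|x\|).
\]
Both are convex. The function $q$ has slope $2k$ on $[k-\frac12,k+\frac12]$. The function $Z$ interpolates $x^2$ linearly between the integers, and $Z(x)\ge x^2+\|x\|/2$.

\medskip\noindent\emph{Step 1: $q$ on a doubly exponential range.}
On $[-2,2]$ we have $q(x)=|x+\frac32|+|x+\frac12|+|x-\frac12|+|x-\frac32|-4$. Suppose $q$ is available on $[-R,R]$, where $R\ge2$ is a power of two. For $|z|\le R^2$ and $x=z/(2R)$, we claim that
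\begin{equation}\label{eq:square}
q(z)=\min_{|t|\le1/4}\Big\{2R^2\big[q(x+t)+Z(x-t)\big]+q(2Rt)\Big\}.
\end{equation}
All calls to $q$ on the right have arguments in $[-R,R]$.

Write $x=k+\xi$ with $k\in\frac12\mathbb Z$ and $|\xi|\le\frac14$. Take $t=\xi$ if $k$ is an integer, and $t=-\xi$ otherwise. One term in the bracket is then evaluated at $k$, where it has a kink with slopes $2k\pm1$. The other is evaluated at $k+2\xi$, on a piece of slope $2k$. So the subdifferential of the bracket in $t$ contains $[-1,1]$. The last term has a subgradient of absolute value at most $4R\cdot R/2=2R^2$. Hence this $t$ is a minimizer. The bracket equals $2k^2+4k\xi=2(x^2-\xi^2)$. The minimum is therefore $z^2-\|2R\xi\|^2$, which is $q(z)$ because $z-2R\xi=2Rk$ is an integer. Thus $i$ further lines make $q$ available for $R=2^{2^i}$.

\medskip\noindent\emph{Step 2: certificates can be shortened.}
Let $N$ be a power of two and $\nu=1/(64N)$. Assume that $q$ is available on $[-4N,4N]$. Let $F$ be a partial map of $\{0,\dots,N\}$ into itself, and let $\alpha\le\nu^2$ be a power of two.

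An \emph{$\alpha$-certificate} for $F$ is an expression $\Psi$ of the kind minimized in~\eqref{eq:succinct}, without $u$, together with affine forms $x,y:Y\to[0,N]$. We require that $\Psi\ge x^2-\alpha y^2$ on $Y$, and that the pairs $(x,y)$ at which equality is attained form exactly the graph of $F$. We show that one more line turns an $\alpha$-certificate into an $(\alpha/32)$-certificate with just the two variables $x,y$ and three calls.

Put $t=\nu y\in[0,\frac1{64}]$ and $\chi=\alpha/\nu^2\le1$, so that $\alpha y^2=\chi t^2$. Define
\[
\Xi=\tfrac14\big[\Psi+2Z(x)+q(x+4t)\big],\qquad \psi(z)=z^2-(1+\chi/4)\|z\|^2 .
\]
Write $x=k+\xi$ with $k\in\mathbb Z$ and $|\xi|\le\frac12$. We have
\[
q(x+4t)\ge2k(x+4t)-k^2=x^2-\xi^2+8xt-8\xi t .
\]
Also, $\|x+t\|\ge t-|\xi|$ implies $\|x+t\|^2\ge t^2-2t|\xi|$. Therefore
\[
4\Xi\ \ge\ 4(x+t)^2-(4+\chi)t^2+|\xi|-\xi^2-8\xi t\ \ge\ 4\psi(x+t)+|\xi|\big(\tfrac12-18t\big).
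\]
Since $18t<\frac12$, we get $\Xi\ge\psi(x+t)$. Equality forces $\xi=0$ and $\Psi=x^2-\alpha y^2$, and these two conditions make every step tight. Append the line
\[
\Phi(z)=\min_Y\big\{\Xi+8N|z-x-t|\big\},\qquad |z|\le2N .
\]
The Lipschitz constant of $\psi$ on this interval is less than $8N$. So $\Phi\ge\psi$, with equality exactly at the points $k+\nu F(k)$ for $k$ in the domain of $F$.

Now, for $(x,y)\in[0,N]^2$ and again $t=\nu y$, define
\[
\Psi'(x,y)=\tfrac18\big[\Phi(x+t)+q(x-t)+6Z(x)\big].
\]
The function $\|\cdot\|^2$ is $1$-Lipschitz, so $\|x\pm t\|^2\le t^2+\|x\|$. It follows that
\[
8\Psi'\ \ge\ 2x^2+2t^2-(2+\chi/4)(t^2+\|x\|)+6x^2+3\|x\|\ \ge\ 8x^2-\tfrac\chi4t^2+\tfrac34\|x\| .
\]
Hence $\Psi'\ge x^2-(\alpha/32)y^2$. Equality holds exactly when $x$ is an integer and $x+t=k+\nu F(k)$ for some $k$. As $t$ and $\nu F(k)$ lie in $[0,\frac1{64}]$, this means $x=k$ and $y=F(k)$. So $\Psi'$ is the required certificate.

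\medskip\noindent\emph{Step 3: certificates can be composed.}
With $\alpha'=\alpha/32$, on $[0,N]^3$ we have
\[
\Psi'(x,x')+\alpha'\Psi'(x',y)\ \ge\ x^2-\alpha'^2y^2,
\]
with equality exactly when $x'=F(x)$ and $y=F(x')$. This is an $\alpha'^2$-certificate for $F\circ F$ with six calls. Alternating Steps 2 and 3 yields a two-variable certificate $\Psi^*$ for the iterate $F^{2^m}$, using $m+1$ new lines. The exponents involved grow by $O(m)$ bits.

\medskip\noindent\emph{Step 4: a certificate for one step of a machine.}
Fix a one-tape machine for an $\EXP$-complete language. We may assume that on acceptance it erases its tape and its head disappears, and that on rejection its head stays forever. Encode cell contents, including the head and its state, by digits $0,\dots,b-1$, where $0$ is a blank cell without the head. The next content of a cell is a fixed function $\mathsf{next}$ of the cell and its two neighbors, with $\mathsf{next}(0,0,0)=0$.

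Given an input, choose $L=2^p\ge4$, with $p$ polynomial, so that the run settles within $L$ steps. We also require that it fit in $L-1$ cells, the first and last of which always hold $0$. Let $c_0=0$, and let $c_1,c_2,\dots$ list the successive configurations. Then
\[
c_{i+L}=\mathsf{next}(c_i,c_{i+1},c_{i+2})\qquad\text{for all }i\ge0 .
\]
Let $B\ge4b$ be a power of two, $N=B^L$, and $G=B^{L-3}$. Encode a window of $L$ digits as $x_i=\sum_{l=0}^{L-1}c_{i+l}B^{L-1-l}$. The number $x_0$ is sparse. If a window is zero, so are all later digits. Hence, for $m=2p+1$, the machine accepts if and only if $x_{2^m}=0$.

Each window has the form $Gj+x'$. Here $j=\sigma_0B^2+\sigma_1B+\sigma_2$ for digits $\sigma_0,\sigma_1,\sigma_2<b$, and $x'\in[0,G/4]$ is an integer. On all numbers of this form, define
\[
F(Gj+x')=Bx'+e_j,\qquad e_j=\sigma_1B^{L-1}+\sigma_2B^{L-2}+\mathsf{next}(\sigma_0,\sigma_1,\sigma_2).
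\]
Then $F$ takes values in $[0,N]$, and $F(x_i)=x_{i+1}$. Step 1 supplies $q$ on $[-4N,4N]$ with $O(p)$ lines.

Let $\alpha=\nu^2$. The certificate has variables $\pi_j,s_j$ for the $b^3$ values of $j$, where $\pi$ is a probability vector and $0\le s_j\le\pi_j$. Draw $j$ from $\pi$, and define random variables
\[
X'=\frac G4\cdot\frac{s_j}{\pi_j},\qquad X=Gj+X',\qquad X^+=BX'+e_j .
\]
Set $x=\E X$, $y=\E X^+$, and
\[
\Psi=(1-\alpha B^2)\,Z(\E X')+\E\big[X^2-\alpha(X^+)^2-(1-\alpha B^2)X'^2\big].
\]
For fixed $j$, the last bracket is affine in $X'$. So all these expectations are affine in $(\pi,s)$ with sparse coefficients. Moreover,
\[
\Psi-x^2+\alpha y^2=(1-\alpha B^2)\big(Z(\E X')-(\E X')^2\big)+\Var X-\alpha\Var X^+-(1-\alpha B^2)\Var X' .
\]
Each variance is a sum, over $j<j'$, of $\pi_j\pi_{j'}$ times a squared difference. For $j\ne j'$, the values of $X$ differ by at least $3G/4$, those of $X'$ by at most $G/4$, and those of $X^+$ by at most $N$. Since $\frac9{16}G^2>\frac1{16}G^2+\alpha N^2$, the right side is nonnegative. It vanishes exactly when $\pi$ is a point mass and $X'$ is an integer. Thus $\Psi$ is an $\alpha$-certificate for $F$.

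Apply Steps 2 and 3, and end the program with the constant function $\Psi^*(x_0,0)-x_0^2$. It is nonnegative, and it is zero exactly when $F^{2^m}(x_0)=0$, that is, when the machine accepts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Absolute values of affine forms can be written with extra variables, so $A_0$ and $A_1$ are basic. For $0\le t\le v$ we have $\bar A_e(v-t,t)=|t-2^{-e}v|$. The triangle inequality gives
\[
A_{e+e'}(u)=\min_{0\le t\le v\le1}\big\{|u-t|+\bar A_e(v-t,t)+\bar A_{e'}(1-v,v)\big\},
\]
with the minimum attained at $v=2^{-e'}$ and $t=2^{-e-e'}$. This is a basic line, once the arguments of the calls are tied to their own coordinates by equations in $Y$. Repeated doubling produces $A_e$ in $O(1+\log(e+1))$ lines.

We now construct $g_i=2^{-\sigma_i}f_i$ by induction, starting from $g_0=A_1$. Consider a line~\eqref{eq:succinct}, and put $\omega_j=2^{\sigma_{i_j}-\sigma_i}w_j$. Expand the affine forms
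\[
2^{-\sigma_i}\ell_0,\qquad a_j=\omega_j(1-\ell_j),\qquad b_j=\omega_j\ell_j
\]
into monomials $\pm2^{-e}v$ with $v\in\{1,u,y_1,\dots,y_k\}$. Choose $\sigma_i$ so large that the coefficients $2^{-e}$ of all these monomials sum to at most $1$. The number of bits of $\sigma_i$ stays polynomial. Then
\[
g_i(u)=\min_{y\in Y}\Big\{2^{-\sigma_i}\ell_0+\sum_j\bar g_{i_j}(a_j,b_j)\Big\},
\]
and $g_i$ is $1$-Lipschitz and bounded by $1$.

Replace each monomial $\pm2^{-e}v$ by $\pm t$, where $t\in[0,v]$ is a new variable. Add two copies of the penalty $\bar A_e(v-t,t)$, and constrain the modified $a_j,b_j$ to $[0,1]$. The result is a basic line. Setting every $t$ to $2^{-e}v$ is feasible and reproduces the original objective. Each $\bar g_{i_j}$ is $2$-Lipschitz in each argument, and each $t$ occurs in one form. So any other choice of the $t$'s gains at most the penalty it pays, and the minimum is unchanged.
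\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
By adding unused coordinates, assume that $D=k+r+3$ is the same in every line. Put $\gamma_i=D^{-i}$ and $L_i=2(m-i)$. Extend each $f_i$ to $\mathbb R$ by making it constant on either side of $[0,1]$. The instance has an absorbing sink with zero rewards and a state $s_i$ for each line. We prove the following whenever at least $i$ steps remain.
\begin{enumerate}
\item[(i)] $\widehat V_h(s_i)\le0$.
\item[(ii)] Every persuasive continuation at $s_i$, with receiver value $u$ and sender value $v$, satisfies $v\le-L_iu-\gamma_if_i(u)$.
\item[(iii)] For each $u\in[0,1]$, some persuasive continuation with receiver value $u$ attains equality in (ii).
\end{enumerate}
The lemma follows by starting in $s_m$ with $H=m$, because $L_m=0$.

\medskip\noindent\emph{The state $s_i$.}
There are $r+2$ \emph{working} actions $a_*,a_0,a_1,\dots,a_r$. For $j\ge1$, action $a_j$ \emph{owns} the coordinates $2j-1$ and $2j$. Action $a_0$ owns all other coordinates, including $0$. The $D$ observations are equally likely. There is one observation $\theta_l$ for each coordinate $l$, and one observation $o_a$ for each working action $a$.

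The \emph{legal} pairs are $(a,o_a)$, $(a_*,\theta_l)$, and $(\text{owner of }l,\theta_l)$. A recommendation strategy $\kappa$ that uses only legal pairs is described by the numbers $y_l=\kappa(\text{owner of }l\,|\,\theta_l)$.

Let $\omega_j=\gamma_i/\gamma_{i_j}\le1/D$. The pairs $(a_j,\theta_{2j-1})$ and $(a_j,\theta_{2j})$ lead to $s_{i_j}$ with probability $D\omega_j$. All remaining transitions lead to the sink.

The receiver gets $D$ on $(a_0,\theta_0)$ and $-D\omega_j$ on $(a_j,\theta_{2j})$. There are also \emph{test} actions, which are never legal.
\begin{itemize}
\item Each $a_j$ with $j\ge1$ has one test, which pays $0$.
\item Write each inequality of $Y$ as $\alpha_*+\sum_l\alpha_l(1-y_l)\le0$. It gives a test of $a_*$ that pays $\alpha_*$ on $o_{a_*}$ and $\alpha_l$ on $\theta_l$. Tests for the inequality $0\le0$ pad the action set to a common size.
\end{itemize}
Each working action $a$, and each of its tests, pays $-B$ on $o_{a'}$ for every working $a'\ne a$. Here $B$ is $D$ times the largest receiver reward above. All other receiver rewards are $0$.

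Choose the sender's rewards on legal pairs so that a legal $\kappa$ has expected immediate reward
\[
-\gamma_i\ell(y)-L_iy_0+\sum_jL_{i_j}\omega_jy_{2j}.
\]
This is possible for any affine function: put the linear terms on the owners' pairs and the constant on $(a_*,o_{a_*})$. Illegal pairs pay the sender $-DC$, with $C$ fixed below.

\medskip\noindent\emph{Proof of (i) and (iii).}
Every action pays $-B$ with probability at least $1/D$. With the inductive hypothesis, this gives (i).

For (iii), use the legal strategy given by a minimizer $y$ in~\eqref{eq:basic}. At $s_{i_j}$ after $a_j$, continue with the scheme from (iii) of receiver value $y_{2j}/(y_{2j-1}+y_{2j})$, or any such scheme if the denominator is zero. Obeying $a_0$ contributes $y_0=u$ to the receiver's value, and obeying any other working action contributes $0$. The sender gets $-L_iu-\gamma_if_i(u)$.

It remains to check~\eqref{eq:ic}. The tests of $a_*$ are unprofitable because $y\in Y$, and the test of $a_j$ is a tie. The constraints with $a'=a$ follow from (i). Any other deviation from a working action $a$ pays $-B$ on $o_a$, so it contributes at most $0$.

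\medskip\noindent\emph{Proof of (ii).}
Take a persuasive continuation with first strategy $\kappa$. Let $u_j$ be its receiver value at $s_{i_j}$ after $a_j$. Put $P_j=\kappa(a_j|\theta_{2j-1})+\kappa(a_j|\theta_{2j})$ and $z_j=P_ju_j$. The receiver's value $u$ is linear in $(\kappa,z)$. So are the constraints~\eqref{eq:ic} that compare working actions with their own tests. Let $\mathcal Q$ be the polyhedron of pairs $(\kappa,z)$ that satisfy these constraints, with $\kappa$ a strategy and $z\in\mathbb R^r$. Let $\mathcal Q_0$ be its nonempty subset on which $\kappa$ is legal.

Write $\mathrm{ill}(\kappa)$ for the sum of the illegal entries of $\kappa$. By induction, $v\le\bar v(\kappa,z)-C\,\mathrm{ill}(\kappa)$, where
\[
\bar v=(\text{expected sender reward on legal pairs})-\sum_j\big(L_{i_j}\omega_jz_j+\gamma_iP_jf_{i_j}(z_j/P_j)\big),
\]
and the last product is $0$ when $P_j=0$.

On $\mathcal Q_0$, the tests say that $y\in Y$ and $\sigma_j:=\omega_j(z_j-y_{2j})\ge0$. Also $u=y_0+\sum_j\sigma_j$. Since $f_{i_j}$ is $1$-Lipschitz,
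\[
\gamma_iP_jf_{i_j}(z_j/P_j)\ge\gamma_i\bar f_{i_j}(y_{2j-1},y_{2j})-\sigma_j .
\]
Using $L_{i_j}\ge L_i+2$, we get
\[
\bar v\ \le\ -\gamma_if_i(y_0)-L_iy_0-(L_i+1)(u-y_0)\ \le\ -\gamma_if_i(u)-L_iu .
\]
Thus $J:=\bar v+L_iu+\gamma_if_i(u)$ is nonpositive on $\mathcal Q_0$.

The map $(P,z)\mapsto Pf_{i_j}(z/P)$ is $2$-Lipschitz in each variable for $P\ge0$. So $J$ has a Lipschitz constant of polynomial bit length. We now use Hoffman's bound~\cite[Theorem~10.5]{Sch}: the distance from a point to a nonempty rational polyhedron is at most $2^{\poly}$ times its largest constraint violation, where $\poly$ is polynomial in the size of the constraint matrix. Hence each point of $\mathcal Q$ lies within $2^{\poly}\,\mathrm{ill}(\kappa)$ of $\mathcal Q_0$. It follows that $J\le C\,\mathrm{ill}(\kappa)$ on $\mathcal Q$, for a computable $C$ of polynomial bit length. This proves (ii). The choice of $C$ affects no other number in the construction, so the instance has polynomial size.
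\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The history LP gives membership in $\EXP$. Lemmas~\ref{lem:machine}--\ref{lem:gadget} give an instance whose raw optimum is $0$ if the machine accepts, and negative otherwise. This proves hardness of the threshold problem.

In the negative case, the size of the history LP shows that the raw optimum is below $-2^{-e}$, for a computable integer $e$ of polynomial bit length. Apply Lemma~\ref{lem:gadget} to a basic program ending in the constant $\bar A_e(1,0)=2^{-e}$. This gives a second instance with raw optimum in $[-2^{-e},0)$.

Pad the two instances to common actions, observations, and horizon. Add an initial state with zero rewards, in which action $a$ leads to the first instance and all other actions lead to the second. By the last sentence of Lemma~\ref{lem:gadget}, either choice followed by a suitable optimal continuation is persuasive. So every optimal scheme recommends $a$ with probability $1$ if the machine accepts, and with probability $0$ otherwise.
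\end{proof}

\section{Proofs omitted from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
Moves pay the receiver at most $0$, and uninformed bets have mean $0$. So $\widehat V_h=0$ everywhere. Let $w_h$ be the weight of the recommendation at step $h\le m$, let $b_h$ be its sign, and put $y_h=w_1+\dots+w_{h-1}$.

Suppose the loss is zero. At a choice node, pick $j$ by a strategy that always reaches total $T$. At a chance node, pick $j=c$. Recommend $(j,b)$, where $b=\xi$ with probability $(1+y_h/W)/2$. At the last step, recommend the bet $\xi$.

Then $U_h=2T-2\sum_{i\ge h}w_i=2y_h$ on every path. Given the recommendation at a step $h\le m$, a bet has mean $\pm2y_h$ and a move pays at most $0$. The last step is plainly persuasive too. The sender's value is $\E\sum_h(w_h^2+2w_hy_h)-T^2=0$, because the sum telescopes to $y_{m+1}^2=T^2$.

Now take an $\epsilon$-persuasive scheme. In raw units, its constraints are violated by at most $4W\epsilon$. Multiply the constraint that compares the move $(j,b)$ with the bet $b$ by the weight of the move and the probability of the history. Summing over the four moves and all histories gives
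\[
\E\sum_{h\le m}w_h(U_h-2Wb_h\xi_h)\ \ge\ -16W^2\epsilon .
\]
Write $r_h^\s,r_h^\rec$ for the realized rewards. We have $\sum_{h\le m}w_hU_h=\sum_{h\le m}y_{h+1}r_h^\rec+y_{m+1}r_{m+1}^\rec$. Therefore
\[
V^\s\le16W^2\epsilon+\E\Big[\sum_{h\le m}\big(r_h^\s+y_{h+1}r_h^\rec-2Ww_hb_h\xi_h\big)+r_{m+1}^\s+y_{m+1}r_{m+1}^\rec\Big].
\]
Without a foul at step $h$, the summand is $w_h^2-2w_hy_{h+1}=y_h^2-y_{h+1}^2$. With a foul, it is at most $y_h^2-y_{h+1}^2-W^2$. The last two terms sum to at most $-T^2+2Ty_{m+1}$. So the bracket is at most $-\mathcal L$ on every path.

Finally, the recommendations before the first foul define a randomized strategy in the counter game. Complete it arbitrarily after a foul. Its squared error is at most $\mathcal L$ on every path, since no squared error exceeds $W^2$. Hence $\E[\mathcal L]$ is at least the loss.
\end{proof}

\begin{lemma}\label{lem:decide}
Suppose the loss of a counter game is either $0$ or at least $\gamma\in(0,1]$, and let $\epsilon=\gamma/(576W^2)$. The two cases can be distinguished from an approximation of $\OPT$ within $\epsilon$. They can also be distinguished from the first step of an $\epsilon$-solution of an instance with one more state.
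\end{lemma}

\begin{proof}
By Lemma~\ref{lem:counter}, the raw optimum is $0$ in the first case and at most $-\gamma$ in the second. The normalized difference is at least $\gamma/(8W^2)>2\epsilon$.

For the second claim, add a choice node as a new root. Edge $0$ has weight $0$ and leads to the old root. Edge $1$ leads to a forced path of total weight $T$. Build the instance with $W'=2W$, and charge the sender an extra $\gamma/2$ for moves along edge $1$ at the root. The raw optimum is always at least $-\gamma/2$, and it is at least $0$ in the first case.

Let $\pi$ be the probability that an $\epsilon$-solution first recommends a move along edge $1$. Its raw value is at least the raw optimum minus $8W'^2\epsilon$. By the proof of Lemma~\ref{lem:counter}, its raw value is at most $16W'^2\epsilon-\pi\gamma/2-(1-\pi)\ell$, where $\ell$ is the loss of the original game. Since $24W'^2\epsilon=\gamma/6$, we get $\pi\le1/3$ in the first case and $\pi\ge2/3$ in the second.
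\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:pspace}]
In a subset-sum game, a universal and an existential player alternately pick one number from each of $m$ given pairs of natural numbers. The existential player wins if the total is $T$. Deciding the winner is $\PSPACE$-complete~\cite[Section~3]{FJ}.

Replace the universal player by fair coins. This gives a counter game with one node per layer, hence an instance with one state. Its loss is $0$ if the existential player wins. Otherwise every strategy misses $T$ on some sequence of coins, so the loss is at least $2^{-m}$. Apply Lemmas~\ref{lem:counter} and~\ref{lem:decide}. Membership in $\PSPACE$ is proved at the end of Appendix~\ref{app:alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
(a) Let $m\ge1$ be the largest integer with $192\cdot4^m\epsilon\le1$. Use $m$ fair chance nodes with weights $\{0,2^i\}$, $0\le i<m$, followed by $m$ choice nodes with the same weights. Set $T=2^m-1$ and $W=2T$. The loss is zero, so Lemma~\ref{lem:counter} shows that every $\epsilon$-solution has $\E[\mathcal L]\le24W^2\epsilon<1/2$. The proof of that lemma applies unchanged to the process with private promises.

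Let $X$ be the number spelled by the $m$ coins, which is uniform on $\{0,\dots,T\}$. Let $X'$ be the total weight at the choice nodes. Then $\mathcal L\ge(X+X'-T)^2$, with or without fouls. Given the promise $\iota$ at step $m+1$, the variable $X'$ is independent of $X$. By Jensen's inequality,
\[
\E[\mathcal L]\ge\E\big[\min_\iota(X-x_\iota)^2\big],\qquad x_\iota=T-\E[X'\mid\iota].
\]
Each $x_\iota$ is at distance less than $1$ from at most two integers. With at most $2^{m-2}$ promises, the right side would be at least $1/2$. So there are more than $2^{m-2}\ge\epsilon^{-1/2}/120$ promises.

(b) For Subset Sum, discard the items above $T$ and use one choice node with weights $\{0,w\}$ for each item $w$. Apply Lemma~\ref{lem:decide} with $\gamma=1$ and $W=kT$.

For a branching program of size $k\ge2$, set $T=2^N-1$. The player first builds a number $x\in[0,2^N)$ bit by bit. The game then follows the program. At a node that reads bit $i$, the player announces a value $b$. With probability $1-1/k$, the game follows the announced edge. Otherwise it ends in an audit, in which the player adds any $x'\in[0,2^N)$ whose $i$-th bit is $1-b$. At an accepting node the player adds any $x'\in[0,2^N)$, and at a rejecting node the game adds $2^N$. Edges of weight zero make the graph layered.

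The total is $T$ exactly when $x'$ is the bitwise complement of $x$. So a satisfying assignment gives loss $0$. If there is none, every strategy either makes a false announcement or reaches a rejecting node on its audit-free path. It then misses $T$ with probability at least $1/(3k)$. Apply Lemma~\ref{lem:decide} with $\gamma=1/(3k)$ and $W=2^N\poly(k,N)$, which gives $1/\epsilon=4^N\poly(k,N)$.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:honest}]
By backward induction, from a promise $\iota\in I_h(s)$ the sender expects at least $v_\iota$, and the expected sum of the remaining gaps is at most $d_\iota+(H-h+1)\eta$. Condition on $\tau$ and on the current promise. The left side of~\eqref{eq:ic} becomes $\slack_{a,a'}$ with each next cap replaced by the actual regret from that promise. It is therefore at least $-\eta-(H-h)\eta\ge-H\eta$. Now average over the current promise given $\tau$.
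\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We have $c\le F$. Equality holds on the set $\Sigma$ consisting of $0$, the points of $\Gamma$, and the sampled maximizers of $F(d)-\lambda d$. The claim is immediate if $F$ is constant. Otherwise, let $d^*$ be its last breakpoint. It is the unique maximizer for $\lambda=2^{-E-1}$, so $c=F$ on $[d^*,\infty)$. Also $c=F$ on $[0,2^{-E-1}]$, where $F$ is affine.

Any remaining $d$ lies between consecutive points $d_1<d_2$ of $\Sigma$ with $2^{-E-1}\le d_1$ and $d_2\le d^*$. The grid gives $d_2-d_1\le d_1/K$. Let $\lambda_1$ be the right slope of $F$ at $d_1$, and $\lambda_2>0$ its left slope at $d_2$. No point of $\Gamma$ lies strictly between $\lambda_2$ and $\lambda_1$, since its maximizers would lie in $(d_1,d_2)$. Hence $\lambda_1\le(1+1/K)\lambda_2$.

The chord on $[d_1,d_2]$ has slope at least $\lambda_2$, while $F(d)\le F(d_1)+\lambda_1(d-d_1)$. So the chord, and with it $c$, is at least $F(d)$ at the point $\min\{d_2,\,d+(d-d_1)/K\}$. This point is at most $(1+K^{-2})d$.
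\end{proof}

\begin{lemma}\label{lem:bits}
There is a number $L=2^{\poly(n)}$, computable in polynomial time, with the following properties.
\begin{enumerate}
\item[(i)] If a persuasive continuation has regret $d$ and sender value $v$, then some persuasive continuation from the same point has regret $0$ and sender value at least $v-Ld$.
\item[(ii)] Either $\OPT=0$ or $\OPT\ge1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gaps have polynomial bit length, so each positive gap is at least some $\Delta_0=2^{-\poly(n)}$. Replace every positive-gap recommendation by a zero-gap one. The new scheme is persuasive and has no regret. It can be coupled to agree with the old scheme until the first positive-gap recommendation, which occurs with probability at most $d/\Delta_0$. So the sender loses at most $Hd/\Delta_0$.

(ii) If $\OPT>0$, an optimal scheme reaches with positive probability some history $\tau$ at which the sender's expected immediate reward is positive. Switch to zero-gap recommendations at all histories that are not prefixes of $\tau$. This only lowers regrets, so the scheme stays persuasive.

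Persuasive schemes of this form are described by the history LP restricted to the prefixes of $\tau$, because the gaps vanish elsewhere. That program has polynomial size. Maximize over it the sender's expected reward collected at $\tau$. The maximum is positive, hence at least $2^{-\poly(n)}$, and it is at most $\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\rho$ be the largest power of $1/2$ that satisfies
\[
H\rho(1+L/\delta)\le\frac{\epsilon}{2L}\qquad\text{and}\qquad12|\A|H^2\rho\le\epsilon .
\]
Recall that $\delta\le\epsilon/(4H^2)$. For $0<\alpha\le1$ and $\zeta\ge0$, call step $h$ \emph{$(\alpha,\zeta)$-good} if every persuasive continuation at every $(h,s)$, with regret $d$ and sender value $v$, satisfies $M_h(s,d)\ge\alpha v-\zeta$. Step $H+1$ is $(1,0)$-good.

Suppose step $h+1$ is $(\alpha,\zeta)$-good, and take a persuasive continuation at $(h,s)$ with regret $d$ and value $v$. Let $\kappa$ be its first strategy and $d_{a,s'}$ its regret after $(a,s')$. Set $z_{a,s'}=P_{a,s'}d_{a,s'}$ and $t_{a,s'}=P_{a,s'}M_{h+1}(s',d_{a,s'})$. This is a point of $\mathcal P$ with $\reg=d$. Since the sender's rewards are nonnegative, we obtain
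\begin{equation}\label{eq:transfer}
F(d)\ge\alpha v-\zeta .
\end{equation}

\noindent\emph{Part (a).}
Every promise is $0$-honest, so the scheme is persuasive. By Lemma~\ref{lem:sample} and the rounding,
\[
M_h(s,(1+\delta)d+\rho)\ge F(d)-\rho\qquad\text{and}\qquad M_h(s,0)\ge F(0)-\rho .
\]
If $d\ge\rho/\delta$, concavity and nonnegativity of $M_h(s,\cdot)$ give $M_h(s,d)\ge(F(d)-\rho)/(1+2\delta)$. If $d<\rho/\delta$, apply~\eqref{eq:transfer} to the continuation from Lemma~\ref{lem:bits}(i). This gives $M_h(s,d)\ge F(0)-\rho\ge\alpha(v-L\rho/\delta)-\zeta-\rho$.

In both cases, the inequality needed for step $h$ to be $\big(\alpha/(1+2\delta),\,\zeta+\rho(1+L/\delta)\big)$-good holds. By induction and Lemma~\ref{lem:honest},
\[
V^\s\ge(1+2\delta)^{-H}\OPT-\frac{\epsilon}{2L}\ge\Big(1-\frac\epsilon2\Big)\OPT-\frac{\epsilon}{2L}.
\]
If $\OPT>0$, Lemma~\ref{lem:bits}(ii) shows that this is at least $(1-\epsilon)\OPT$. If $\OPT=0$, there is nothing to prove.

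\medskip\noindent\emph{Part (b).}
Neither rounding step decreases $\val$. Hence $M_h(s,d)\ge c((1+\delta)d)\ge F(d)$. By~\eqref{eq:transfer}, every step is $(1,0)$-good, and Lemma~\ref{lem:honest} gives $V^\s\ge\OPT$.

Rounding the lotteries changes $\reg$ and each $\slack_{a,a'}$ by at most $H\rho$. Rounding $\kappa$ moves each $\kappa(\cdot|\theta)$ by at most $2|\A|\rho$ in $\ell_1$-norm, so it changes these quantities by at most $4|\A|H\rho$. The cap is below the sample's $\reg$ by at most $\delta H+\rho$. Thus every promise is $\eta$-honest with $\eta=\delta H+6|\A|H\rho\le\epsilon/H$, and the scheme is $\epsilon$-persuasive.

\medskip\noindent\emph{Running time.}
Here ``polynomial'' means $\poly(n,\log(1/\epsilon))$. All caps, and the floors in (a), are multiples of $\rho$. In (b), the floors at step $h$ are multiples of $(\rho/\Lambda)^{2(H-h+1)}$, where $\Lambda$ is the product of the denominators in the input. These are the only computed numbers passed from one step to the next.

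So $\mathcal P$ has dimension $\poly(n)$, and each of its inequalities has polynomial bit length. The same bound holds for its vertices. The breakpoints of $F$ are images of vertices, so $E$ can be taken polynomial. Each set $I_h(s)$ therefore has $O(KE)$ promises.

Compute the vertices of each $M_{h+1}(s',\cdot)$ once, by sorting. To separate over $\mathcal P$, first check the constraints that do not involve $M_{h+1}$. Then, for each $(a,s')$, find the piece active at $z_{a,s'}/P_{a,s'}$ by binary search; any piece will do if $P_{a,s'}=0$. This takes polynomial time.

Given a separation oracle for a rational polytope, an optimal vertex can be found in time polynomial in the dimension, the maximum bit length of a defining inequality, and the size of the objective~\cite[Theorem~6.4.9 and Section~6.5]{GLS}. So each sample takes polynomial time. There are $O(H|\Si|KE)$ samples, and $K=O(H\epsilon^{-1/2})$.
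\end{proof}

\begin{proof}[Proof of membership in Theorem~\ref{thm:pspace}]
We may assume $\epsilon<1$. Run variant (a) with accuracy $\epsilon/(2H)$, without storing its tables. A promise is named by its step, state, and sample index, which takes polynomially many bits. Its cap and floor are computed in polynomial time with separation queries.

Each query can be answered in polynomial space by enumerating promises of the next step, and pairs of them, to find a piece of $M_{h+1}$ at the required point. Their caps and floors are recomputed recursively when needed. The recursion has depth $H$, and each level uses polynomial space. The expected largest initial floor lies in $[\OPT-\epsilon/2,\OPT]$, which decides the problem.
\end{proof}

\end{document}
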